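\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\ls{\mathcal{L}}
\def\cl{\mathcal{C}}
\def\clu{\mathrm{Clus}}
\def\com{\mathrm{Comp}}
\def\spa{\mathrm{Span}}
\def\capa{\mathrm{cap}}
\def\diam{\mathrm{diam}}
\def\dist{\mathrm{dist}}

\begin{document}

\title[On the number of crossing clusters]{On the number of crossing clusters in dimensions three, four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $k$ distinct sign clusters of the Gaussian free field on the metric graph of $\Z^d$, $d=3,4,5$, cross an annulus of radii $r$ and $R$ with probability $(r/R)^{\Theta(k^{d/(d-1)})}$. For large $k$, the same holds for loop percolation on $\Z^3$ at and below its critical intensity. The power $d/(d-1)$ was put forward by Aizenman in 1997, who left open whether the decay is slower in these dimensions. For Bernoulli percolation, we show that it cannot be slower unless the number of crossing components fails to be tight.
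\end{abstract}

\maketitle

\section{Introduction}

Below the upper critical dimension, a critical percolation model should have a bounded number of macroscopic clusters in a given region. This paper concerns the tail of that number. Let $\omega$ be a random subgraph of $\Z^d$ and let $A=A(r,R)=\{x\in\Z^d: r\le|x|\le R\}$, where $|\cdot|$ is the supremum norm. We write $\clu_A$ for the number of clusters of $\omega$ that meet both boundaries of $A$, and $\com_A\ge\clu_A$ for the number of components of the restriction of $\omega$ to $A$ that do so. Our main result determines the logarithm of the tail of these quantities, up to multiplicative constants, for two models built from loop soups in dimensions $3\le d\le5$.

\subsection{Background on crossing clusters}

Aizenman \cite{Aiz} proved that in critical planar percolation a square is spanned by $k$ distinct clusters with probability $e^{-\Theta(k^2)}$. He read the power $k^2$ as $k^{d/(d-1)}$ and suggested that a lower bound of this form persists in low dimensions. He left open whether the true decay is slower for $d=3,4,5$, see \cite[Section 1.a]{Aiz}. Simulations support the power $d/(d-1)$ \cite{SR}. If crossing probabilities are bounded away from one, which is the hypothesis of the hyperscaling theory in \cite{BCKS}, then the BK inequality gives the weaker bound $e^{-ck}$.

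The first model we treat is the Gaussian free field (GFF) $\phi$ on the metric graph of $\Z^d$, obtained by replacing edges with intervals. An edge belongs to $\omega$ if $\phi$ does not vanish on it, so the clusters of $\omega$ are the vertex sets of the sign clusters. This model was introduced by Lupu \cite{Lup}. It is critical, and its upper critical dimension is six. For $d=3,4,5$, following \cite{DW,DPR}, Cai and Ding found the order of the crossing probability \cite{CD1}, the tightness of the number of crossing clusters \cite{CD2}, the two-arm exponent $d/2+1$ \cite{CD3} and the scaling limit \cite{CD4}. For large $k$ we know of no earlier bound better than exponential.

The second model is loop percolation on $\Z^3$, where $\omega$ consists of the edges traversed by a random walk loop soup of intensity $\alpha$. It has a critical intensity $\alpha_c\in(0,\infty)$ \cite{LL,CS}, at which no exact formula is available. The crossing and capacity estimates of Chang and Sapozhnikov \cite{CS} and of Gao \cite{Gao1} hold in regimes defined by a bound on certain crossing probabilities. See \cite{JL} for the continuum model.

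\subsection{Sharp super-exponential estimates for loop-soup clusters}

We can now state the main results. Radii of annuli are positive integers.

\begin{theorem}\label{thm:gff}
Let $d\in\{3,4,5\}$ and consider the sign clusters of the GFF on the metric graph of $\Z^d$. There exist $c,C>0$ such that for all $R\ge2r$ and $1\le k\le cr^{d-1}$,
\[
(r/R)^{Ck^{d/(d-1)}}\le\P[\clu_{A(r,R)}\ge k]\le\P[\com_{A(r,R)}\ge k]\le(r/R)^{ck^{d/(d-1)}}.
\]
The last inequality holds for all $k\ge1$.
\end{theorem}

\begin{theorem}\label{thm:loop}
Consider loop percolation on $\Z^3$ with any intensity $\alpha>0$. There exist $c,C,k_0>0$, depending on $\alpha$, such that for all $R\ge2r$,
\[
\P[\com_{A(r,R)}\ge k]\le(r/R)^{ck^{3/2}}\qquad\text{for }k\ge k_0.
\]
If $\alpha\le\alpha_c$, then also
\[
\P[\clu_{A(r,R)}\ge k]\ge(r/R)^{Ck^{3/2}}\qquad\text{for }1\le k\le cr^2.
\]
\end{theorem}

\begin{remark}
\begin{itemize}
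\item The range of $k$ is optimal up to a constant, since the inner boundary has $O(r^{d-1})$ vertices.
\item The theorems show that the exponents for $k$ arms in distinct clusters, whether defined by upper or lower limits, are of order $k^{d/(d-1)}$. We do not prove that the two limits agree.
\item Theorem \ref{thm:gff} fails for $d\ge6$, where the number of macroscopic clusters diverges, see \cite{Gao2} and the references there.
\item Our starting point is the method by which Bai and Wan \cite{BW} obtained super-exponential crossing estimates for simple conformal loop ensembles. Section \ref{sec:outline} explains what we take from it and what replaces its planar ingredients.
\end{itemize}
\end{remark}

Aizenman's question was phrased for cubes. Let $\spa_L$ be the number of clusters of $\omega$ that meet two fixed opposite faces of $[-L,L]^d$.

\begin{corollary}\label{cor:cube}
In the setting of Theorem \ref{thm:gff}, or of Theorem \ref{thm:loop} with $\alpha\le\alpha_c$, there exist $c,C,k_0>0$ such that
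\[
e^{-Ck^{d/(d-1)}}\le\P[\spa_L\ge k]\le e^{-ck^{d/(d-1)}}\qquad\text{for }k_0\le k\le cL^{d-1}.
\]
\end{corollary}

\subsection{Bernoulli percolation}

One step of the proof applies to any random subgraph. For independent edges it gives the following.

\begin{theorem}\label{thm:bern}
For each $d\ge2$ there exist $\epsilon_d,c,C>0$ with the following property. Consider Bernoulli bond percolation on $\Z^d$ with any parameter, and let $K\ge2$ satisfy $\P[\com_{A(s,2s)}\ge K]\le\epsilon_d$ for all $s\ge1$. Then
\[
\P[\com_{A(r,R)}\ge k]\le(r/R)^{c(k/K)^{d/(d-1)}}\qquad\text{for all }R\ge2r,\ k\ge CK.
\]
\end{theorem}

Thus, if $\sup_r\P[\com_{A(r,2r)}\ge k]$ tends to zero at all as $k\to\infty$, it does so at least as fast as $e^{-ck^{d/(d-1)}}$. By the BK inequality, this is the case whenever annulus crossing probabilities are bounded away from one. For critical Bernoulli percolation in dimensions $3,4,5$ we prove neither this hypothesis nor a matching lower bound.

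\medskip

Section \ref{sec:prelim} introduces the two loop soups and outlines the argument. Section \ref{sec:crowd} reduces the upper bounds to a local estimate and proves Theorem \ref{thm:bern}. Section \ref{sec:cap} contains the capacity estimates. The upper bounds, the lower bounds and Corollary \ref{cor:cube} are proved in Sections \ref{sec:upper}, \ref{sec:lower} and \ref{sec:cube}.

\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Boxes, components and capacity}

Distances and diameters refer to $|\cdot|$. For $y\in\Z^d$, let $B_r(y)=\{x:|x-y|\le r\}$, $S_r(y)=\{x:|x-y|=r\}$ and $A_y(r,R)=y+A(r,R)$. We omit $y$ when it is the origin. A connected set \emph{crosses} $A_y(r,R)$ if it meets $S_r(y)$ and $S_R(y)$. The numbers $1,2,4,\ldots$ are called \emph{dyadic}. We put $D_s(y)=B_{4s-1}(y)$, and
\[
Y(y,s):=\#\{\text{components of the restriction of $\omega$ to $B_{4s}(y)$ that cross }A_y(s,2s)\}.
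\]
Constants $c,C$ may change from line to line. They depend only on $d$ and on the intensity.

For $d\ge3$, let $P_x$ be the law of simple random walk $X$ from $x$, let $\tau_A$ be the entrance time of $A$, and let $G(x,y)\asymp(1+|x-y|)^{2-d}$ be the Green function. A finite set $A$ has an equilibrium measure $e_A$, with total mass $\capa(A)$ and $Ge_A(x)=P_x[\tau_A<\infty]$. We use the following facts from \cite[Chapters 4 and 6]{Law}, together with the Harnack inequality. We have $\capa(B_r)\asymp r^{d-2}$, and
\begin{equation}\label{eq:var}
\capa(A)\ge\nu(A)^2/\langle\nu,G\nu\rangle\qquad\text{for every nonzero measure $\nu$ on }A.
\end{equation}
The last-exit decomposition gives
\begin{equation}\label{eq:hit}
P_x[\tau_A<\tau_{S_{2r}}]\ge c\,\capa(A)\,r^{2-d}\qquad\text{for }x\in B_{3r/2},\ A\subset B_{3r/2}.
\end{equation}
In dimension three there is $c_0>0$ such that, see \cite[Section 2.2]{CS},
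\begin{equation}\label{eq:range}
P_0\big[\capa(X[0,\tau_{S_r}])\ge c_0r\big]\ge c_0\qquad\text{for all }r\ge1.
\end{equation}

\subsection{The loop measure}

For a nearest-neighbour path $\xi$ with $n$ steps, put $p(\xi)=(2d)^{-n}$. The \emph{loop measure} $\mu$ is obtained by giving weight $p(\gamma)/n$ to each rooted loop $\gamma$ with $n\ge2$ steps and forgetting the root. The loops through a given vertex have finite mass.

Let $U$ be finite and let $W$ be disjoint from $U$. A loop meeting both sets is a cyclic concatenation $\xi_1\zeta_1\cdots\xi_n\zeta_n$. Here each \emph{strand} $\xi_i$ goes from $U$ to its first visit to $W$, and each \emph{link} $\zeta_i$ goes from $W$ to its first visit to $U$. On such loops, $\mu$ is the image of the measure
\begin{equation}\label{eq:dec}
(\xi_1,\zeta_1,\ldots,\xi_n,\zeta_n)\longmapsto\frac1n\prod_{i=1}^np(\xi_i)p(\zeta_i),
\end{equation}
see \cite[Section 2.3]{CS}. Indeed, a loop that repeats a primitive loop $q$ times has mass $p(\gamma)/q$ and $n/q$ such representations. Now choose a uniform representation for each loop of a Poisson process with intensity $\alpha\mu$. By \eqref{eq:dec}, given all the lists of links, \emph{the strands are independent random walks stopped on $W$ and conditioned on their endpoints}.

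By the Harnack inequality, there are probability measures $\lambda,\lambda'$ on $S_r$ such that for $w\in S_{2r}$ and $u\in S_r$,
\begin{equation}\label{eq:land}
c\lambda(u)\le P_w[\tau_{B_r}<\tau_{S_{4r}},\ X_{\tau_{B_r}}=u]\le P_w[\tau_{B_r}<\infty,\ X_{\tau_{B_r}}=u]\le C\lambda'(u).
\end{equation}

\begin{lemma}\label{lm:strand}
Take $U=B_r$ and $W=S_{2r}$. Let $E$ be a set of paths and $q(u)=P_u[X[0,\tau_W]\in E]$. Then
\[
c\min_{u\in S_r}q(u)\le\mu(\gamma\subset B_{4r},\ \gamma\text{ has a strand in }E)\le\mu(\gamma\text{ has a strand in }E)\le C\max_{u\in S_r}q(u).
\]
\end{lemma}

\begin{proof}
For the lower bound, keep only $n=1$ in \eqref{eq:dec} and use \eqref{eq:land}. For the upper bound, cyclic symmetry allows us to assume $\xi_1\in E$ if we drop the factor $1/n$. A walk from $S_{2r}$ visits $B_r$ with probability at most $1-c$. So the mass is at most $\sum_{n\ge1}\sum_uq(u)(1-c)^{n-1}C\lambda'(u)$.
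\end{proof}

Taking for $E$ the set of all paths, and covering $B_R$ by boxes of radius $\lfloor r/5\rfloor$, we get
\begin{equation}\label{eq:big}
\mu(\gamma\cap B_R\neq\emptyset,\ \diam(\gamma)\ge r)\le C(R/r)^d\qquad\text{for }1\le r\le R.
\end{equation}
If $d=3$ and $A,A'\subset B_r$, then Lemma \ref{lm:strand}, \eqref{eq:hit}, \eqref{eq:range} and the strong Markov property give
\begin{align}
\mu(\gamma\subset B_{4r},\ \diam(\gamma)\ge r,\ \gamma\text{ meets }A,\ \capa(\gamma)\ge c_0r)&\ge c\,\capa(A)/r,\label{eq:one}\\
\mu(\gamma\subset B_{4r},\ \diam(\gamma)\ge r,\ \gamma\text{ meets $A$ and }A')&\ge c\,\capa(A)\capa(A')/r^2.\label{eq:two}
\end{align}

\subsection{Loop-soup construction of the two models}

In the \emph{discrete model}, $d=3$ and $\ls$ is a Poisson process with intensity $\alpha\mu$. The graph $\omega$ consists of the edges traversed by $\ls$. For $\Lambda\subset\Z^3$, we write $\ls(\Lambda)$ for the loops contained in $\Lambda$.

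In the \emph{metric model}, $d\in\{3,4,5\}$ and $\ls$ is the Brownian loop soup of intensity $1/2$ on the metric graph. Now $\ls(\Lambda)$ denotes the loops contained in the union $\widetilde\Lambda$ of $\Lambda$ and the open edges incident to it. We use the following results of \cite{Lup}.
\begin{itemize}
\item The lattice paths of the loops that visit at least two vertices form a Poisson process with intensity $\mu/2$. Strands and links always refer to these lattice paths.
\item The clusters of $\ls(\Lambda)$ can be coupled to be the sign clusters of a GFF $\phi$ on $\widetilde\Lambda$ with zero boundary values. On vertices, the covariance of $\phi$ is the killed Green function $G_\Lambda$. Given $|\phi|$, the signs of the clusters are independent and uniform. For $\Lambda=\Z^d$, an edge is in $\omega$ if and only if it is covered by finitely many loops.
\item Given the union of the clusters that meet a fixed set of vertices, and the values of $\phi$ on this union, the rest of the field is a GFF with zero boundary values.
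\end{itemize}
In both models we identify a cluster with its set of vertices, unless stated otherwise. We may use the FKG inequality \cite[Theorem 20.4]{LP} and the BK inequality \cite{Berg} for Poisson processes. For the metric model we also need the estimate \cite[Theorem 1.2]{CD1}
\begin{equation}\label{eq:CD}
\P[\clu_{A(r,R)}\ge1]\le C(r/R)^{d/2-1}\qquad\text{for }R>r\ge1.
\end{equation}

\begin{lemma}\label{lm:block}
In the metric model, $\P[\clu_{A(r,2r)}=0]\ge c$ for all $r\ge1$. Moreover, for every $\Lambda$, the expected number of clusters of $\ls(\Lambda)$ that cross $A_y(r,2r)$ is at most $C$.
\end{lemma}

\begin{proof}
Choose an integer $N$ such that the right-hand side of \eqref{eq:CD} is at most $1/2$ when $R=Nr$. For $r\ge N$, cover $B_r$ by a bounded number of boxes $B_s(y)$ with $y\in B_r$ and $s=\lfloor r/N\rfloor$. A crossing of $A(r,2r)$ crosses one of the annuli $A_y(s,Ns)$, so the first claim follows from the FKG inequality. For $r<N$, it is enough that the signs of $\phi$ alternate on $B_{2r}$, which has positive probability. Distinct clusters use disjoint sets of loops. By the BK inequality, there are at least $n$ crossing clusters with probability at most $(1-c)^n$, which gives the second claim.
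\end{proof}

\subsection{Outline of the proof}\label{sec:outline}

Bai and Wan \cite{BW} separate the large loops of a soup from the small ones. Small loops in disjoint regions are independent. Large loops are cut into conditionally independent crossings, and Fomin's identity shows that many such crossings are unlikely to be disjoint. Finally, a conformal map turns the confinement of many clusters into a gain in a recursive inequality.

We keep this scheme, but neither Fomin's identity nor conformal maps can be used. The recursion is replaced by dyadic subdivision. We show that $k$ crossing components force at least $c(k/K)^{d/(d-1)}$ disjoint cubes to be met by $K$ components each, and that these cubes can be located with bounded entropy per cube (Proposition \ref{prop:crowd}). This is a multiscale form of the planar slicing arguments in \cite{Aiz,ABNW}.

It then remains to show that $Y(y,s)$ is tight, \emph{uniformly in the number of strands} that large loops send into the box. Fomin's identity is replaced by a capacity bound, which makes the $j$-th strand join an earlier one except with a probability summable in $j$. For $d=4,5$ the strands typically miss each other and have to be joined through small loops. This comes from an exact fourth-moment identity (Lemma \ref{lm:gff}). In the discrete model we must also control the clusters formed by the small loops. We do so by proving that, at every intensity, each large cluster contains a large loop with high probability (Proposition \ref{prop:large}).

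\section{Component Number and Crowded Cubes}\label{sec:crowd}

\begin{proposition}\label{prop:crowd}
For each $d\ge2$ there exist $\epsilon_d,c,C>0$ with the following property. Let $\omega$ be a random subgraph of $\Z^d$ and let $K\ge2$. Suppose that
\begin{equation}\label{eq:hyp}
\P[Y(y_i,s_i)\ge K\text{ for all }1\le i\le n]\le\epsilon_d^{\,n}
\end{equation}
whenever $s_1,\ldots,s_n$ are dyadic and the boxes $B_{4s_i}(y_i)$ are pairwise disjoint. Then
\[
\P[\com_{A(r,R)}\ge k]\le(r/R)^{c(k/K)^{d/(d-1)}}\qquad\text{for all }R\ge2r,\ k\ge CK.
\]
\end{proposition}

\begin{proof}
By taking $C$ large we may assume $r\ge32$, since otherwise $\com_{A(r,R)}\le65^d$. Let $N=\lfloor\log_2(R/r)\rfloor$ and $r_i=2^ir$ for $0\le i<N$. Let $\sigma_i$ be the dyadic number in $(r_i/64,r_i/32]$.

A \emph{cube} is a set $Q=y+\{0,\ldots,s-1\}^d$ with $s$ dyadic and $y\in s\Z^d$. If $s\ge2$, it has $2^d$ children of side $s/2$. The \emph{roots} of index $i$ are the cubes of side $\sigma_i$ that meet $\{5r_i/4\le|x|\le7r_i/4\}$. There are at most $C_0=C_0(d)$ of them. We only consider the roots and their descendants. For such a cube,
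\begin{equation}\label{eq:inside}
B_{4s}(y)\subset\{r_i<|x|<2r_i\}.
\end{equation}
Call $Q$ \emph{crowded} if it meets at least $K$ of the components counted by $\com_{A(r,R)}$. By \eqref{eq:inside}, this implies $Y(y,s)\ge K$. The parent of a crowded cube is crowded, and a cube of side one is never crowded.

\vspace{2mm}
\noindent\emph{Step 1: Count the crowded cubes.}
Suppose that $\com_{A(r,R)}\ge k$, and fix $i$. Let $n_j\le C_02^{dj}$ be the number of crowded cubes of index $i$ and side $2^{-j}\sigma_i$. The maximal cubes that are not crowded partition the union of the roots. Each crossing component meets every sphere $S_t$ with $5r_i/4\le t\le7r_i/4$, and there are at least $r_i/4$ such spheres. A cube of side $s$ meets at most $s$ of them. Counting pairs formed by a component and a sphere gives
\[
\frac{kr_i}4\le K\Big(C_0\sigma_i+\sum_{j\ge0}2^dn_j\,2^{-j-1}\sigma_i\Big).
\]
For $k\ge CK$, this yields
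\begin{equation}\label{eq:sum}
\sum_{j\ge0}2^{-j}n_j\ge ck/K.
\end{equation}

\noindent\emph{Step 2: Select a generation.}
Let $j_*$ maximize $2^{-j/2}n_j$, and put $n=n_{j_*}\ge1$. Then $n_j\le2^{(j-j_*)/2}n$ for all $j$. Define $u\in\mathbb R$ by $n=C_02^{du}$, so that $u\le j_*$. We obtain
\[
\sum_{j\ge0}2^{-j}n_j\le\sum_{0\le j\le u}C_02^{(d-1)j}+\sum_{j>u}2^{-j}2^{(j-u)/2}n\le Cn^{(d-1)/d}.
\]
By \eqref{eq:sum}, $n\ge t_0:=\lceil c(k/K)^{d/(d-1)}\rceil$. Let $F_i$ be the family of crowded cubes of index $i$ and side at least $2^{-j_*}\sigma_i$. It has at most $n/(1-2^{-1/2})\le4n$ elements. Hence $F_i$ is \emph{admissible}, by which we mean that it contains the parent of each of its cubes other than a root, that $|F_i|\ge t_0$, and that at least a quarter of its cubes have the smallest side occurring in it.

\vspace{2mm}
\noindent\emph{Step 3: Sum over the admissible families.}
An admissible family is determined by its roots and by $2^d$ bits for each of its cubes. So for each index there are at most $C_1^t$ admissible families of size $t$, with $C_1=C_1(d)$. Given one, let $s$ be its smallest side and sort its smallest cubes by the class of $y$ modulo $9s$. This gives at least $t/(4\cdot9^d)$ cubes whose boxes $B_{4s}(y)$ are disjoint. Boxes with different indices are disjoint by \eqref{eq:inside}. Choose $\epsilon_d$ so that $C_1\epsilon_d^{1/(4\cdot9^d)}=e^{-2}$. A union bound over $(F_0,\ldots,F_{N-1})$ and \eqref{eq:hyp} give
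\[
\P[\com_{A(r,R)}\ge k]\le\Big(\sum_{t\ge t_0}e^{-2t}\Big)^N\le e^{-t_0N}.
\]
Since $N\ge c\log(R/r)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bern}]
We have $Y(y,s)\le\com_{A_y(s,2s)}$, and these variables are independent for disjoint boxes. So \eqref{eq:hyp} holds.
\end{proof}

\section{Capacity of Clusters}\label{sec:cap}

\subsection{The cluster of a random walk}

The next lemma is the substitute for \eqref{eq:range} in the metric model. The link between the variance of a cluster's mass and the Green function killed on the cluster is familiar from \cite{LW,DPR}. Here we apply it to a fourth moment.

\begin{lemma}\label{lm:gff}
Consider the metric model. Let $\xi$ be the range of an independent random walk started from $0$ and stopped on $S_\rho$. Let $\hat\xi$ be the union of $\xi$ and the clusters of $\ls(B_{\rho-1})$ that meet it. Then $\P[\capa(\hat\xi)\ge c\rho^{d-2}]\ge c$ for all $\rho\ge1$.
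\end{lemma}

\begin{proof}
We may assume that $\rho$ is large. Put $r=\lfloor\rho/3\rfloor$ and $D=B_{2r-1}$, and let $\phi$ be the GFF coupled with $\ls(D)$. Let $f$ be the uniform probability measure on $B_r$, and put
\[
v=\max Gf\le Cr^{2-d},\qquad\sigma^2=\langle f,G_Df\rangle.
\]
In this proof, clusters are subsets of the metric graph, and $\cl$ ranges over the clusters of $\ls(D)$ that contain a vertex. Define $w_\cl=\sum_{x\in\cl\cap\Z^d}f(x)|\phi_x|$. For a union $A$ of such clusters, define
\[
\Delta(A)=\sigma^2-\langle f,G_{\widetilde D\setminus A}f\rangle,\qquad h(A)=P_f[X\text{ visits a vertex of $A$ before leaving }D],
\]
where $G_{\widetilde D\setminus A}$ is the Green function of Brownian motion on the metric graph killed on $A$ and on leaving $\widetilde D$. By the strong Markov property, $\Delta(A)$ is at most $v$ times the probability that this Brownian motion, started from $f$, hits $A$ before leaving $\widetilde D$. To do so it must visit a vertex of $D$ that is equal or adjacent to a vertex of $A$. Therefore
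\begin{equation}\label{eq:Delta}
\Delta(A)\le2dv\,h(A),\qquad h(A)\le v\,\capa(A\cap\Z^d),
\end{equation}
where the second bound is $\langle f,Ge_{A\cap\Z^d}\rangle=\langle Gf,e_{A\cap\Z^d}\rangle\le v\,\capa(A\cap\Z^d)$.

\vspace{2mm}
\noindent\emph{Step 1: Two identities.}
The Gaussian variable $\langle f,\phi\rangle$ is the sum of the $w_\cl$ with independent signs. With $\Sigma=\sum_\cl w_\cl^2$, its second and fourth moments give
\begin{equation}\label{eq:mom}
\sigma^2=\E\Sigma,\qquad3\sigma^4=3\E\Sigma^2-2\E\sum_\cl w_\cl^4.
\end{equation}
Let $V\subset D$ be fixed, and let $\hat V$ be the union of the clusters meeting $V$. Given $\hat V$ and the field on it, the Markov property shows that the sum of $w_\cl^2$ over the remaining clusters has mean $\sigma^2-\Delta(\hat V)$. Thus
\begin{equation}\label{eq:id1}
\E\Delta(\hat V)=\E\sum_{\cl\cap V\ne\emptyset}w_\cl^2.
\end{equation}
Next write $\sum_\cl w_\cl^2(\Sigma-w_\cl^2)=\sum_xf(x)|\phi_x|w_{\cl(x)}(\Sigma-w_{\cl(x)}^2)$, where $\cl(x)$ is the cluster of $x$. The same conditioning with $V=\{x\}$ gives
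\[
\E\Sigma^2-\E\sum_\cl w_\cl^4=\E\sum_\cl w_\cl^2\big(\sigma^2-\Delta(\cl)\big)=\sigma^4-\E\sum_\cl w_\cl^2\Delta(\cl).
\]
Comparing with \eqref{eq:mom}, we find
\begin{equation}\label{eq:id2}
\E\sum_\cl w_\cl^4=3\,\E\sum_\cl w_\cl^2\Delta(\cl).
\end{equation}

\noindent\emph{Step 2: The fourth moment is large.}
Take two boxes $B',B''\subset B_r$ of radius $\lfloor r/10\rfloor$ at distance at least $r$. Let $\mathcal N$ be the set of clusters meeting both. By Lemma \ref{lm:block}, $\E|\mathcal N|\le C$. Averaging over the signs and using the Cauchy--Schwarz inequality, we get
\[
cr^{2-d}\le\sum_{x\in B',\,y\in B''}f(x)f(y)\E[\phi_x\phi_y]\le\E\sum_{\cl\in\mathcal N}w_\cl^2\le C\Big(\E\sum_\cl w_\cl^4\Big)^{1/2}.
\]
Hence $\E\sum_\cl w_\cl^4\ge cv^2$.

\vspace{2mm}
\noindent\emph{Conclusion.}
Let $V$ be the set of vertices visited by an independent walk, started from $f$, before it leaves $D$. By \eqref{eq:Delta}, \eqref{eq:id1} and \eqref{eq:id2},
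\[
2dv^2\,\E\,\capa(\hat V\cap\Z^d)\ge\E\Delta(\hat V)=\E\sum_\cl w_\cl^2h(\cl)\ge\frac1{2dv}\E\sum_\cl w_\cl^2\Delta(\cl)\ge cv.
\]
So $\E\,\capa(\hat V\cap\Z^d)\ge cr^{d-2}$. This bound then holds for at least one starting point $x\in B_r$. Since $D\subset B_{\rho-1}(x)$, monotonicity and translation invariance give $\E\,\capa(\hat\xi)\ge c\rho^{d-2}$. The lemma follows because $\capa(\hat\xi)\le C\rho^{d-2}$.
\end{proof}

\begin{lemma}\label{lm:amp}
Let $\xi$ be the range of a walk started in $B_r$ and stopped on $S_{\lfloor3r/2\rfloor}$, independent of $\ls$. In the discrete model put $\hat\xi=\xi$. In the metric model, let $\hat\xi$ be the part in $B_{3r/2}$ of the union of $\xi$ and the clusters of $\ls(B_{2r-1})$ that meet it. Then, with constants depending only on $d$,
\[
\P[\capa(\hat\xi)<tr^{d-2}]\le C\exp(-ct^{-1/(d-2)})\qquad\text{for all }t>0.
\]
\end{lemma}

\begin{proof}
Let $c_*$ be the constant in \eqref{eq:range} or in Lemma \ref{lm:gff}, according to the model. We may assume $tr^{d-2}>\capa(\{0\})$. Then $\rho:=\lceil(t/c_*)^{1/(d-2)}r\rceil$ is at most $Ct^{1/(d-2)}r$. For $1\le i\le r/(8\rho)$, let $x_i$ be the first point of the walk on $S_{r+3i\rho}$. The boxes $B_\rho(x_i)$ lie in disjoint shells inside $B_{3r/2}$. Apply \eqref{eq:range} or Lemma \ref{lm:gff} successively to the walk from $x_i$ to $S_\rho(x_i)$ and to the loops inside that box. Given the previous trials, each trial produces a subset of $\hat\xi$ of capacity at least $c_*\rho^{d-2}\ge tr^{d-2}$ with probability at least $c_*$. All trials fail with probability at most $(1-c_*)^{\lfloor r/(8\rho)\rfloor}$.
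\end{proof}

\subsection{Crossing clusters in dimension three}\label{sec:large}

In this subsection $d=3$, and $\ls$ is a Poisson process of lattice loops with intensity $\theta(\gamma)\mu(\gamma)$, where $\theta$ takes values in a fixed interval $[a,b]\subset(0,\infty)$. All bounds are uniform in $\theta$.

The idea that loops attached at many scales increase the capacity of a cluster appears in \cite{CS,Gao1}. The statement below concerns all crossing clusters simultaneously, and it makes no assumption on crossing probabilities.

\begin{proposition}\label{prop:large}
There is an integer $J=J(a)$ such that the following holds for every sufficiently large dyadic $m$, with $M=m^{J+2}$. For each $y$ and each dyadic $\ell$, with probability at least $1-2e^{-\sqrt m}$, for every $\Lambda\supset D_\ell(y)$ and every cluster $\cl$ of $\ls(\Lambda)$ that crosses $A_y(\ell,2\ell)$:
\begin{enumerate}
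\item[(i)] $\capa(\cl\cap B_{4\ell}(y))\ge\ell/m$;
\item[(ii)] if $\ell>M^2$, then $\cl$ contains a loop of diameter at least $\ell/M$ that meets $B_{4\ell}(y)$.
\end{enumerate}
\end{proposition}

We call $(y,\ell)$ \emph{regular} when this event occurs. The proof uses an elementary bound. Suppose that $\capa(A_i)\ge\kappa$ and $\dist(A_i,A_j)\ge|i-j|\ell$ for $1\le i,j\le n$. Then
\begin{equation}\label{eq:spread}
\capa(A_1\cup\cdots\cup A_n)\ge\frac{n\kappa}{1+C\kappa\ell^{-1}\log(2n)}.
\end{equation}
To see this, rescale each $e_{A_i}$ to have mass $\kappa$. The potential of the sum is bounded on the union by the denominator in \eqref{eq:spread}, and \eqref{eq:var} applies.

\begin{proof}[Proof of Proposition \ref{prop:large}]
The value of $J$ is fixed in Step 4. We take $m$ large in terms of $J$, $a$ and $b$, so that in particular $J\log M\le m$.

Call $(y,\ell)$ \emph{good} if (i) and (ii) hold for $\Lambda=D_\ell(y)$. Call it \emph{thin} if some loop has a strand from $B_{2\ell}(y)$ to $S_{4\ell}(y)$ of capacity less than $\ell/m$. By Lemmas \ref{lm:strand} and \ref{lm:amp}, it is thin with probability at most $Ce^{-cm}$. A cluster of $\ls(\Lambda)$ that crosses $A_y(\ell,2\ell)$ contains either such a strand, of any capacity, or a crossing cluster of $\ls(D_\ell(y))$. So a pair that is good and not thin is regular. It suffices to prove
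\[
q(\ell):=\sup_y\P[(y,\ell)\text{ is not good}]\le e^{-\sqrt m}.
\]
If $\ell\le M^2$, then \eqref{eq:spread} applied to single points shows that any crossing path has capacity at least $c\ell/\log M\ge\ell/m$. So $q(\ell)=0$. Now let $L>M^2$ and $\ell=L/M$, and assume $q(\ell)\le e^{-\sqrt m}$. We bound the probability that $(0,L)$ is not good. The argument is the same for any centre.

\vspace{2mm}
\noindent\emph{Step 1: Crossing clusters are thick at scale $\ell$.}
For $t\in\{L,3L/2\}$, let $H_t=A(t,t+L/4)$. Say that a connected set $\cl$ is \emph{thick in $H_t$} if it crosses $H_t$ and
\[
\capa(\cl\cap B_{5\ell}(z))\ge\ell/m\qquad\text{for all }z\in\cl\cap H_t.
\]
Say that a cluster is \emph{seeded} if it contains a loop of diameter at least $\ell/M$, or if $\ell\le M^2$. For any fixed class of loops, the loops of $\ls(D_L)$ in that class form on average at most $CM^9$ seeded clusters. This follows from \eqref{eq:big} if $\ell>M^2$, and from $|D_L|\le CM^9$ otherwise.

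The goodness of the pairs $(y,\ell)$ with $y\in\ell\Z^3\cap H_L$ is independent of that of the pairs with $y\in\ell\Z^3\cap H_{3L/2}$. So, outside an event of probability
\begin{equation}\label{eq:err1}
(CM^3q(\ell))^2+CM^3e^{-cm},
\end{equation}
there is a value of $t$ for which all the pairs with $y\in\ell\Z^3\cap H_t$ are regular. Each point of $H_t$ is within distance $\ell$ of such a $y$. In that case every cluster of $\ls(D_L)$ that crosses $A(L,2L)$ is seeded and thick in $H_t$.

\vspace{2mm}
\noindent\emph{Step 2: Thick sets are hit by many loops.}
Fix $t$. For $1\le j\le J$ put $\rho_j=m^j\ell$ and $n_j=L/(4m\rho_j)\ge m/4$. For $1\le i\le n_j$, let $\mathcal M_{j,i}$ be the class of loops that have diameter in $[\rho_j,8\rho_j]$, have capacity at least $c_0\rho_j$, and lie in the shell
\[
H_{j,i}=\{t+(i-1)m\rho_j<|x|\le t+im\rho_j\}.
\]
We claim that there is an absolute constant $\beta>0$ such that every set $\cl$ that is thick in $H_t$ satisfies
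\begin{equation}\label{eq:beta}
\mu(\gamma\in\mathcal M_{j,i},\ \gamma\cap\cl\ne\emptyset)\ge\beta.
\end{equation}
Since $\cl$ crosses $H_t$, it contains at least $m/20$ points $z$ whose boxes $B_{4\rho_j}(z)$ are disjoint and lie in $H_{j,i}$. For each such $z$, pick points of $\cl$ at distances $20\ell,40\ell,\ldots$ from $z$, up to $\rho_j/2$. Thickness at these points and \eqref{eq:spread} give $\capa(\cl\cap B_{\rho_j}(z))\ge c\rho_j/m$. By \eqref{eq:one}, each $z$ contributes at least $c/m$ to \eqref{eq:beta}, and the claim follows.

\vspace{2mm}
\noindent\emph{Step 3: Thick clusters contain many loops.}
Fix $j$ and $I\subset\{1,\ldots,n_j\}$, and let $\mathcal M_I=\bigcup_{i\in I}\mathcal M_{j,i}$. Suppose that a seeded cluster of $\ls(D_L)$ is thick in $H_t$ and contains no loop of $\ls\cap\mathcal M_I$. Then it is also a seeded thick cluster of $\ls(D_L)\setminus\mathcal M_I$, and it is missed by the independent process $\ls\cap\mathcal M_I$. By \eqref{eq:beta}, such a cluster exists with probability at most $CM^9e^{-a\beta|I|}$.

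Choose $\eta=\eta(a)\in(0,1/2)$ so that, for every $n$, at most $e^{a\beta n/4}$ subsets of $\{1,\ldots,n\}$ have at least $(1-\eta)n$ elements. Sum over such sets $I$, over $j$ and over $t$. Outside an event of probability
\begin{equation}\label{eq:err2}
CJM^9e^{-a\beta m/16},
\end{equation}
every seeded cluster that is thick in $H_t$ has the following property: for each $j\le J$, it contains a loop $\gamma_{j,i}\in\mathcal M_{j,i}$ for at least $\eta n_j$ values of $i$.

\vspace{2mm}
\noindent\emph{Step 4: The scales add up.}
Let $\cl$ have this property. It satisfies (ii) at scale $L$, since $\rho_1\ge L/M$. To prove (i), let $\nu_{j,i}$ be the equilibrium measure of $\gamma_{j,i}$ rescaled to have mass $c_0\rho_j$. Put $\nu_j=\sum_i\nu_{j,i}$ and $\nu=\sum_j\nu_j$. The mass of $\nu_j$ lies between $c_0\eta L/(4m)$ and $c_0L/(4m)$. The constants in this step are absolute. If $r_{j,i}$ is the norm of a point of $\gamma_{j,i}$, then
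\[
G\nu_{j,i}(x)\le\frac{C\rho_j}{\rho_j+\big||x|-r_{j,i}\big|}.
\]
There is at most one chosen loop in each shell $H_{j,i}$. Hence $G\nu_j\le C(1+m^{-1}\log M)\le C$ on $H_t$, and $\langle\nu_j,G\nu_j\rangle\le CL/m$.

Now let $j<j'$. For every $u\ge m\rho_j$, and so for every $u\ge\rho_{j'}$, the measure $\nu_j$ gives mass at most $Cu/m$ to any shell of width $2u$. Summing over dyadic $u$ between $\rho_{j'}$ and $L$, we obtain $\langle\nu_j,G\nu_{j',i}\rangle\le C\rho_{j'}m^{-1}\log M$. Therefore $\langle\nu_j,G\nu_{j'}\rangle\le CLm^{-2}\log M$.

Since $J\log M\le m$, it follows that $\langle\nu,G\nu\rangle\le CJL/m$. By \eqref{eq:var},
\[
\capa(\cl\cap B_{4L})\ge c\eta^2JL/m.
\]
We fix $J\ge1/(c\eta^2)$, which proves (i).

\vspace{2mm}
\noindent\emph{Conclusion.}
The probability $q(L)$ is at most the sum of \eqref{eq:err1} and \eqref{eq:err2}. As $M$ is a fixed power of $m$, this sum is at most $e^{-\sqrt m}$ for large $m$. This closes the induction.
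\end{proof}

\begin{corollary}\label{cor:tight}
The number of clusters of $\ls(\Lambda)$ that cross $A_y(\ell,2\ell)$ is tight, uniformly in $\theta$, $y$, dyadic $\ell$ and $\Lambda\supset D_\ell(y)$.
\end{corollary}

\begin{proof}
Take $m$ large. If $\ell\le M^2$, the number is at most $CM^6$. If $\ell>M^2$ and $(y,\ell)$ is regular, it is at most the number of loops of diameter at least $\ell/M$ that meet $B_{4\ell}(y)$. The latter has mean at most $CM^3$ by \eqref{eq:big}.
\end{proof}

\subsection{Blocking an annulus}

For the lower bound in Theorem \ref{thm:loop} we need the counterpart of Lemma \ref{lm:block}. The proof glues clusters that come close to every point, an idea due to Benjamini and Tassion \cite{BT}.

\begin{lemma}\label{lm:block2}
In the discrete model with $\alpha\le\alpha_c$, we have $\P[\clu_{A(r,2r)}=0]\ge c$ for all $r\ge1$.
\end{lemma}

\begin{proof}
By monotonicity we may take $\alpha=\alpha_c$. We choose a large dyadic $m$ and then a small $\epsilon>0$. For $r<2m^4$, the probability that no loop meets $B_r$ is bounded below. So suppose, for a contradiction, that $\P[\clu_{A(r,2r)}=0]<\epsilon$ for some $r\ge2m^4$. Let $L$ be the dyadic number in $(r/2,r]$ and let $\ell=L/m^4$.

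\vspace{2mm}
\noindent\emph{Step 1: Small loops cross.}
Cover $B_r$ by $Cm^{12}$ boxes of radius $\ell$ centred in $B_r$. By the FKG inequality, $A(\ell,L)$ is not crossed with probability at most $\epsilon^{c/m^{12}}$. By \eqref{eq:big}, with probability at least $e^{-Cm^{12}}$ no loop of diameter at least $\ell$ meets $B_L$. This event is independent of the set $\ls_{<\ell}$ of loops of diameter less than $\ell$. Thus
\begin{equation}\label{eq:small}
\P[\text{no cluster of $\ls_{<\ell}$ crosses }A(\ell,L)]\le e^{Cm^{12}}\epsilon^{c/m^{12}}.
\end{equation}

\noindent\emph{Step 2: A finite-size criterion.}
Put each loop of diameter at least $\ell$ into $\ls''$ independently with probability $1/2$, and let $\ls'=\ls\setminus\ls''$. Then $\ls'$ and $\ls''$ are independent, and Section \ref{sec:large} applies to $\ls'$ with $a=\alpha/2$ and $b=\alpha$. Call $x\in L\Z^3$ \emph{open} if
\begin{enumerate}
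\item[(a)] $\ls_{<\ell}$ crosses $A_y(\ell,L)$ for every $y\in\ell\Z^3\cap B_{3L}(x)$;
\item[(b)] all clusters of $\ls'(B_{6L}(x))$ that have diameter at least $L/2$ and meet $B_{2L}(x)$ lie in one cluster of $\ls(B_{6L}(x))$.
\end{enumerate}
If $x$ and $x'$ are open neighbours, the crossings given by (a) around $x$ and around $x'$ are joined by (b). So an infinite open path yields an infinite cluster. Openness depends only on the loops in $B_{6L}(x)$. By \cite{LSS}, there is an absolute $p_0<1$ such that the open sites percolate if $\P[0\text{ is open}]>p_0$. This probability is continuous in $\alpha$, because the loops in a box have finite mass. The inequality $\P[0\text{ is open}]>p_0$ at $\alpha_c$ would therefore give percolation at some $\alpha<\alpha_c$. It remains to prove this inequality.

\vspace{2mm}
\noindent\emph{Step 3: Glue the large clusters.}
Call a cluster of $\ls'(B_{6L})$ \emph{large} if its diameter is at least $L/2$. Cover $B_{3L}$ by boxes of radius $L/16$ and apply Corollary \ref{cor:tight}. This gives $K\ge2$, independent of $m$, such that with probability at least $1-(1-p_0)/4$ at most $K$ large clusters meet $B_{3L}$. By Proposition \ref{prop:large}, all pairs $(y,\ell)$ with $y\in\ell\Z^3\cap B_{3L}$ are regular for $\ls'$, except with probability $Cm^{12}e^{-\sqrt m}$. Condition on a realization of $\ls'$ that satisfies these two properties and (a).

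The family of large clusters meeting $B_t$ increases with $t$. So it is equal to a fixed family $\mathfrak C$ for all $t$ in some interval $[t_1,t_2]\subset[2L,3L]$ with $t_2-t_1=\lceil L/(4K)\rceil$. Let $\Gamma=\ell\Z^3\cap B_{t_2-\ell}$. By (a), each box $B_\ell(y)$ with $y\in\Gamma$ meets a cluster of $\mathfrak C$. Each cluster of $\mathfrak C$ meets $B_{t_1}$, so for large $m$ it meets at least $cm^4/K$ of these boxes.

Split $\mathfrak C$ into two nonempty families with unions $A_1$ and $A_2$. Let $\Gamma_i$ be the set of $y\in\Gamma$ such that $B_\ell(y)$ meets $A_i$. Then $\Gamma=\Gamma_1\cup\Gamma_2$ and $|\Gamma_i|\ge cm^4/K$. We claim that at least $c(m^4/K)^{2/3}$ points of $\Gamma_1$ are equal or adjacent to a point of $\Gamma_2$. This is clear if $|\Gamma_1\cap\Gamma_2|\ge|\Gamma_2|/2$. Otherwise it follows from the isoperimetric inequality in a cube of the grid \cite{BL}, which says that $\Gamma_1$ has at least $c\min(|\Gamma_1|,|\Gamma\setminus\Gamma_1|)^{2/3}$ boundary edges in $\Gamma$.

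Keep a fixed fraction of these points $y$, so that the boxes $B_{20\ell}(y)$ are disjoint. By regularity, $\capa(A_i\cap B_{5\ell}(y))\ge\ell/m$ for $i=1,2$. By \eqref{eq:two}, the loops in $B_{20\ell}(y)$ of diameter at least $\ell$ that meet both $A_1$ and $A_2$ have mass at least $c/m^2$. Hence $\ls''(B_{6L})$ contains no loop meeting both with probability at most $\exp(-cK^{-2/3}m^{2/3})$. There are at most $2^K$ splittings, and (b) holds if each of them is bridged. So (b) fails with conditional probability at most $2^K\exp(-cK^{-2/3}m^{2/3})$.

Finally, take $m$ large, and then take $\epsilon$ so small that \eqref{eq:small} makes (a) sufficiently likely. We obtain $\P[0\text{ is open}]>p_0$.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

\begin{proposition}\label{prop:local}
Consider the metric model, or the discrete model with any $\alpha>0$. For every $\epsilon>0$ there is $K\ge2$ such that
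\[
\P[Y(y_i,s_i)\ge K\text{ for all }1\le i\le n]\le\epsilon^n
\]
whenever $s_1,\ldots,s_n$ are dyadic and the boxes $B_{4s_i}(y_i)$ are pairwise disjoint.
\end{proposition}

\begin{proof}
Apply \eqref{eq:dec} with $U=\bigcup_iB_{2s_i}(y_i)$ and $W=\bigcup_iS_{4s_i}(y_i)$, and condition on the lists of links. Each strand stays in one of the boxes $B_{4s_i}(y_i)$. The strands and the soups $\ls(D_{s_i}(y_i))$ are all conditionally independent, and these soups keep their unconditional laws. It therefore suffices to bound each $Y(y_i,s_i)$ by a function of the strands and the soup in its own box, and to show that this function is tight uniformly in the links.

Consider one box $B_{4s}(y)$. List its strands as $\xi_1,\ldots,\xi_N$, in an order determined by the links. Let $\hat\xi_j\subset B_{3s}(y)$ be the set defined in Lemma \ref{lm:amp}, with centre $y$ and $r=2s$, from the part of $\xi_j$ up to its first visit to $S_{3s}(y)$. Let $Z$ be the number of clusters of $\ls(D_s(y))$ that cross $A_y(s,2s)$, and let
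\[
Z'=\#\{j\le N:\ \xi_i\cap\hat\xi_j=\emptyset\text{ for all }i<j\}.
\]
We claim that $Y(y,s)\le Z+Z'$. A component counted by $Y(y,s)$ contains a path in $B_{2s}(y)$ that crosses $A_y(s,2s)$. Cover this path by finitely many loops that meet it. If they all belong to $\ls(D_s(y))$, then the component contains a cluster counted by $Z$. Otherwise one of them visits both a vertex of the path and $S_{4s}(y)$, so the component contains a strand. The smallest index of a strand in the component is then counted by $Z'$. This proves the claim.

The variable $Z$ is tight by Lemma \ref{lm:block} or Corollary \ref{cor:tight}. We now bound the conditional mean of $Z'$. Each strand is the Doob transform of the walk by the function $x\mapsto P_x[X_{\tau_{S_{4s}(y)}}=w]$, where $w$ is its endpoint. By the Harnack inequality, the values of this function on $B_{3s}(y)$ are comparable. Two bounds follow, uniformly in the endpoints. First, by \eqref{eq:hit}, a strand hits a given set $A\subset B_{3s}(y)$ with probability at least $c\,\capa(A)s^{2-d}$. Second, the estimate of Lemma \ref{lm:amp} holds for $\hat\xi_j$ with a larger constant $C$.

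Condition also on $\xi_j$ and on $\ls(D_s(y))$, and distinguish whether $\capa(\hat\xi_j)\ge j^{-1/2}s^{d-2}$ or not. We find that $j$ is counted by $Z'$ with probability at most
\[
\exp\big(-c(j-1)j^{-1/2}\big)+C\exp\big(-cj^{1/(2d-4)}\big).
\]
This is summable in $j$. So the conditional mean of $Z'$ is at most $C$, whatever the value of $N$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:gff} and \ref{thm:loop}]
Apply Proposition \ref{prop:local} with $\epsilon=\epsilon_d$, and then Proposition \ref{prop:crowd}. This gives the upper bound in both models for $k\ge k_0$. In the metric model, Lemma \ref{lm:block} and \eqref{eq:CD} give
\[
\P[\com_{A(r,R)}\ge1]\le\min\{1-c,\,C(r/R)^{1/2}\}\le(r/R)^{c'}\qquad\text{for }R\ge2r.
\]
This covers $k<k_0$ after decreasing the constant in the exponent.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

We treat together the metric model and the discrete model with $\alpha\le\alpha_c$. As in the planar construction of \cite{Aiz}, we produce the clusters in separate channels. Here the channels are thin cones.

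Let $\delta=k^{-1/(d-1)}/100$. By the choice of $c$ in the condition $k\le cr^{d-1}$, we may assume $\delta r\ge10^3$. Choose $v_1,\ldots,v_k\in\{1\}\times[-1/8,1/8]^{d-1}$ at mutual distances at least $10\delta$, and define
\begin{align*}
T_h&=\{x\in\Z^d:\ r/4\le|x|\le4R,\ \big|x/|x|-v_h\big|\le\delta\},\\
T_h^*&=\{x\in\Z^d:\ r/8\le|x|\le8R,\ \big|x/|x|-v_h\big|\le3\delta\}.
\end{align*}
Let $T=\bigcup_hT_h$, and let $T^+$ consist of $T$ and its neighbours. Let $V$ be the set of vertices with $r/16\le|x|\le16R$ that lie in no $T_h^*$. We have $\big|x/|x|-y/|y|\big|\le2|x-y|/|y|$ for nonzero $x,y$. It follows that the sets $T_h^*$ are at distance at least two from each other, so every path leaving one of them enters $V$. It also follows that $\dist(y,T)\ge\delta|y|$ for every $y\in V$.

\vspace{2mm}
\noindent\emph{Step 1: Insulate the cones.}
Let $F$ be the event that no cluster meets both $V$ and $T^+$. Cover $V$ by at most $C\delta^{-d}\log(R/r)$ boxes $B_{s_y}(y)$, with $y\in V$ and $s_y=\lfloor\delta|y|/4\rfloor$. The event $F$ occurs if none of the annuli $A_y(s_y,2s_y)$ is crossed. By the FKG inequality and Lemma \ref{lm:block} or \ref{lm:block2},
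\[
\P[F]\ge\exp\big(-C\delta^{-d}\log(R/r)\big).
\]
A chain of loops starting from $V$ visits $T^+$ before it uses a loop of $\ls(T)$. So $F$ is independent of $\ls(T)$.

\vspace{2mm}
\noindent\emph{Step 2: Cross each cone with one loop.}
Fix $h$. Let $U=B_s(x)$, where $s=\lfloor\delta r/100\rfloor$ and $x$ is a vertex nearest to $(r/2)v_h$. Let $W$ be the box of radius $\lfloor\delta R/25\rfloor$ around a vertex nearest to $2Rv_h$. We have $B_{4s}(x)\subset T_h$.

Join $U$ to $W$ by a chain of $n\le C\delta^{-1}\log(R/r)$ overlapping boxes. They are centred near points $tv_h$ and have radii $\lfloor\delta t/50\rfloor$. From any point of one box, the walk reaches a given adjacent box of the chain without leaving $T_h$ with probability at least $c$. So a walk from $U$ reaches $W$ inside $T_h$ with probability at least $c^n$. Likewise, a walk from $W$ reaches $S_{2s}(x)$ inside $T_h$ with probability at least $c^n$. By \eqref{eq:land}, it then enters $U$ at $u$ without leaving $B_{4s}(x)$ with probability at least $c\lambda(u-x)$.

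Keeping in \eqref{eq:dec} only the loops with one strand, we see that the loops in $T_h$ that meet $U$ and $W$ have mass at least $c^{2n+1}$. Hence $\ls(T_h)$ contains such a loop with probability at least $e^{-Cn}$. This loop crosses $A(r,R)$.

\vspace{2mm}
\noindent\emph{Conclusion.}
The $k$ events of Step 2 and the event $F$ are independent. When they all occur, the cluster of the loop found in $T_h$ avoids $V$, so it stays in $T_h^*$. These $k$ clusters are therefore distinct, and
\[
\P[\clu_{A(r,R)}\ge k]\ge\exp\big(-C(\delta^{-d}+k\delta^{-1})\log(R/r)\big).
\]
Both $\delta^{-d}$ and $k\delta^{-1}$ are of order $k^{d/(d-1)}$. This completes the proofs of Theorems \ref{thm:gff} and \ref{thm:loop}.\qed

\section{Proof of Corollary \ref{cor:cube}}\label{sec:cube}

Cover one of the two faces by a bounded number $C$ of boxes $B_s(y)$ with $s=\lfloor L/4\rfloor$. A cluster counted by $\spa_L$ has diameter at least $2L$, so it crosses one of the annuli $A_y(s,2s)$. Thus
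\[
\P[\spa_L\ge k]\le C\,\P[\clu_{A(s,2s)}\ge k/C],
\]
and the upper bound follows for $k\ge k_0$.

For the lower bound, use the construction of Section \ref{sec:lower} with $r=L$ and $R=3L$. A point $x\in T_h$ has first coordinate $|x|$, and its other coordinates are at most $|x|/4$ in absolute value. Each of the $k$ loops therefore meets the faces $\{x_1=L\}$ and $\{x_1=3L\}$ of the cube $[L,3L]\times[-L,L]^{d-1}$. The loops lie in distinct clusters, and translation invariance gives the result.\qed

\end{document}
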